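\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\newtheorem{thmnr}{Theorem}[section]
\newtheorem{propnr}[thmnr]{Proposition}
\newtheorem{lemnr}[thmnr]{Lemma}
\theoremstyle{definition}
\newtheorem{dfnnr}[thmnr]{Definition}

\begin{document}

\title{Quasicircle boundaries without Patterson--Sullivan measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafont, Schmidt and van Limbeek proved that the limit set of a convex cocompact surface group in a proper CAT(-1) space is a weak quasicircle in the sense of Falconer and Marsh. We give a short proof. One identity for Gromov products, applied on the closure of an orbit, yields both the expanding maps and the estimates on Hausdorff measure. In particular, the Ahlfors regularity of the limit set is proved rather than quoted, and no Patterson--Sullivan measure is constructed.
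\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a surface group, that is, the fundamental group of a closed hyperbolic surface. When $\Gamma$ acts convex cocompactly on a CAT(-1) space, its limit set is a topological circle. The visual metric on this circle is often fractal, but the group action makes it look roughly the same at all scales. Lafont, Schmidt and van Limbeek made this precise as follows \cite[Theorem 1.1]{LSV}.

\begin{thmnr}[Lafont--Schmidt--van Limbeek]\label{thm:main}
Suppose that a surface group $\Gamma$ acts by isometries on a proper CAT(-1) space $X$, and that the action is properly discontinuous and convex cocompact. Then the limit set $\Lambda$, with its canonical visual metric, is a weak quasicircle.
\end{thmnr}

The theorem makes two metric assertions (see Definition \ref{dfn:qcircle}): small subsets of $\Lambda$ can be magnified to a definite size with bounded distortion, and the Hausdorff measure of $\Lambda$ is well behaved. The purpose of this note is to prove both directly from Gromov hyperbolicity. We obtain the second in the following stronger form, which is due to Coornaert \cite{Co} and Bourdon \cite[Theorem 2.7.5]{Bou}, after Patterson \cite{Pa} and Sullivan \cite{Su}.

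\begin{thmnr}[Coornaert, Bourdon]\label{thm:regular}
In the setting of Theorem \ref{thm:main}, let $s$ be the critical exponent of the action. There is $C\geq 1$ such that every closed ball $B$ of radius $0<r\leq 1$ in $\Lambda$ satisfies
$$C^{-1}r^s\leq H^s(B)\leq Cr^s.$$
In particular, $\Lambda$ has Hausdorff dimension $s$.
\end{thmnr}

In \cite{LSV}, the magnifying maps come from a separation lemma for the convex hull of $\Lambda$ and a series of estimates on projections to geodesics, while Theorem \ref{thm:regular} is quoted. A shorter route to the maps is Sullivan's ``conformal elevator'': travel toward the small set, and then use the group to return to the basepoint. Buyalo and Lebedeva \cite[Proposition 6.2]{BL} carry this out for cobounded hyperbolic spaces, and their argument adapts to limit sets; see also \cite[Section 3]{BK}. Combined with Theorem \ref{thm:regular}, this is the simplest earlier proof of Theorem \ref{thm:main} that we know. Most of its work lies in Theorem \ref{thm:regular}. There one modifies the Poincar\'e series to force divergence, extracts a weak limit of measures, checks that the limit is conformal and lives on $\Lambda$, proves the shadow lemma, compares shadows with balls, and compares the limit with Hausdorff measure.

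We keep the conformal elevator, but run it on the whole orbit closure $\Gamma w\cup\Lambda$. The function $e^{-(x|y)_w}$ is the visual distance when $x,y\in\Lambda$, and its values at $x=y\in\Gamma w$ are the numbers whose powers are summed in the Poincar\'e series. So the inequality which magnifies subsets of $\Lambda$ also compares pieces of that series with the whole. Convergence for $t>s$ then gives $H^s(\Lambda)<\infty$, and divergence for $t<s$ gives $H^s(\Lambda)>0$. The behavior of the series at $s$ never matters. We need no modified series, no limit of measures, no Busemann functions and no geometric shadows.

It is this arrangement that we offer as new, and its ingredients have well-known sources. The identity \eqref{eq:identity} is the conformality formula of \cite{Bou}, written also for interior points as in \cite[Section 3]{NS}. Lemma \ref{lem:balls} follows the idea of Sullivan's shadow lemma \cite{Su,Co}. Lemma \ref{lem:positive} adapts to the Poincar\'e series a covering argument of McLaughlin \cite{Mc} and Falconer \cite{Fa}. (Falconer also gives a criterion for finiteness of Hausdorff measure. It asks for a map of the whole set into each small ball, which we do not have to construct.) Patterson--Sullivan measures have been avoided before in related problems, by Bishop and Jones \cite{BJ} for the dimension of the conical limit set, and by Yang \cite{Ya} for the growth of orbits.

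Section \ref{sec:defn} fixes notation and states the standard facts that we use. Section \ref{sec:main} proves both theorems, and Section \ref{sec:conclusion} comments on the scope of the argument.

\section{Background material}\label{sec:defn}

Throughout, $\Gamma$ and $(X,d)$ are as in Theorem \ref{thm:main}, and $w\in X$ is an arbitrary basepoint. The group acts by homeomorphisms on the compactification $\overline X=X\cup\partial X$.

\subsection{Metrics on the boundary}

For $x,y\in X$ set
$$(x|y)_w:=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big),\qquad \rho(x,y):=e^{-(x|y)_w}.$$
Since $X$ is CAT(-1), the function $\rho$ extends continuously to $\overline X\times\overline X$. Its restriction to $\partial X$ is a metric inducing the usual topology, the \emph{canonical visual metric} based at $w$. Moreover $X$ is Gromov hyperbolic with constant $\log 2$, which means that
\begin{equation}\label{eq:hyp}
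\rho(x,y)\leq 2\max\{\rho(x,z),\rho(z,y)\}\qquad (x,y,z\in\overline X).
\end{equation}
For these facts see \cite{Bou} and \cite[Theorems 4.2 and 5.1]{NS}. Any other constant in \eqref{eq:hyp} would serve equally well.

The definition and the triangle inequality in $X$ give, for $x,y\in\overline X$ and $p,q\in X$,
\begin{equation}\label{eq:easy}
\begin{aligned}
\rho(p,p)&=e^{-d(w,p)}, &\qquad \rho(x,w)&=1,\\
\rho(x,x)&\leq\rho(x,y), &\qquad \rho(x,p)&\leq e^{d(p,q)}\rho(x,q).
\end{aligned}
\end{equation}

\subsection{Convex cocompact actions}\label{sec:cc}

Bounded subsets of $X$ contain finitely many points of the orbit $\Gamma w$. The closure of the orbit in $\overline X$ is the compact $\Gamma$-invariant set
$$\Omega:=\Gamma w\cup\Lambda,$$
where $\Lambda\subseteq\partial X$ is the \emph{limit set}. The action is \emph{convex cocompact} if $\gamma\mapsto\gamma w$ is a quasi-isometric embedding of $\Gamma$, with a word metric, into $X$; see \cite[Section 1.8]{Bou} for equivalent conditions. We use three standard consequences.

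First, the orbit map induces a homeomorphism from $\partial\Gamma\cong S^1$ onto $\Lambda$ \cite[Theorem III.H.3.9]{BH}.

Second, there is $K\geq1$ such that every point of a geodesic from $w$ to a point of $\Omega$ is at distance at most $\log K$ from some point of $\Gamma w$. For segments this is the stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH}, and rays ending in $\Lambda$ are limits of such segments.

Third, consider the \emph{Poincar\'e series}
$$\sum_{p\in\Gamma w}e^{-t\,d(w,p)}=\sum_{p\in\Gamma w}\rho(p,p)^t.$$
It converges for $t>s$ and diverges for $t<s$, where $s$ is by definition the \emph{critical exponent}. Since $\Gamma$ is finitely generated of exponential growth and the orbit map is quasi-isometric, $0<s<\infty$.

\subsection{Weak quasicircles}

We write $H^t$ for $t$-dimensional Hausdorff measure, defined using the sums $\sum_i(\diam E_i)^t$. The following variant of the quasicircles of Falconer and Marsh \cite{FM} was introduced in \cite{LSV}, whose labels we keep.

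\begin{dfnnr}\label{dfn:qcircle}
A metric space $(Z,\rho)$ of Hausdorff dimension $\sigma$ is a \emph{weak quasicircle} if the following hold.
\begin{itemize}
\item[(i)] $Z$ is a topological circle.
\item[(ii)] There are $a,b,r_0>0$ such that each $N\subseteq Z$ of diameter $r\in(0,r_0)$ admits a map $f:N\to Z$ with
$$\frac ar\,\rho(x,y)\leq\rho(f(x),f(y))\leq\frac br\,\rho(x,y)\qquad(x,y\in N).$$
\item[(iiia)] Nonempty open sets $U\subseteq Z$ have positive and finite measure $H^\sigma(U)$, and this measure tends to $0$ with $\diam U$.
\end{itemize}
\end{dfnnr}

These conditions are preserved under bi-Lipschitz changes of metric.

\section{Limit sets are weak quasicircles}\label{sec:main}

Property (i) was noted in Section \ref{sec:cc}. We establish (ii) first, and then deduce (iiia) from the same estimate. Set $a:=1/(4K^3)$, and for $z\in\Omega$ and $r>0$ write
$$B(z,r):=\{x\in\Omega \mid \rho(x,z)\leq r\}.$$
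These sets contain orbit points as well as limit points. They may be empty when $z\in\Gamma w$.

\subsection{Small sets can be expanded}

Let $\gamma\in\Gamma$ and $p=\gamma^{-1}w$. For $x,y\in X$, writing out the Gromov products shows that
$$(\gamma x|\gamma y)_w=(x|y)_p=(x|y)_w+(p|p)_w-(x|p)_w-(y|p)_w.$$
Exponentiating and using continuity, we get
\begin{equation}\label{eq:identity}
\rho(\gamma x,\gamma y)=\frac{\rho(p,p)}{\rho(x,p)\,\rho(y,p)}\;\rho(x,y)\qquad(x,y\in\overline X).
\end{equation}

\begin{propnr}\label{prop:expand}
If $z\in\Omega$, $0<r\leq1$ and $B(z,r)\neq\emptyset$, then some $\gamma\in\Gamma$ satisfies
\begin{align}
\rho(\gamma x,\gamma y)&\geq (a/r)\,\rho(x,y) &&\text{for all }x,y\in B(z,r),\label{eq:lower}\\
\rho(\gamma x,\gamma y)&\leq (K/r)\,\rho(x,y) &&\text{for all }x,y\in\Omega,\label{eq:upper}\\
\rho(\gamma x,\gamma w)\,\rho(x,z)&\leq 2Kr &&\text{for all }x\in\Omega.\label{eq:far}
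\end{align}
\end{propnr}

\begin{proof}
As $B(z,r)$ is nonempty, $\rho(z,z)\leq r$. So the geodesic from $w$ to $z$ contains a point $q$ with $d(w,q)=\log(1/r)$, and this point has $\rho(q,q)=\rho(q,z)=r$. Choose an orbit point $p=\gamma^{-1}w$ with $d(p,q)\leq\log K$. By \eqref{eq:easy},
$$r/K\leq\rho(p,p)\leq\rho(p,z)\leq Kr.$$
For $x\in B(z,r)$, inequality \eqref{eq:hyp} gives $\rho(x,p)\leq2Kr$. Thus on $B(z,r)$ the fraction in \eqref{eq:identity} is at least $(r/K)/(2Kr)^2=a/r$. Since $\rho(\cdot,p)\geq\rho(p,p)$, the fraction is everywhere at most $1/\rho(p,p)\leq K/r$. Finally, \eqref{eq:identity} with $y=w$ and \eqref{eq:hyp} give
\[
\rho(\gamma x,\gamma w)\,\rho(x,z)\leq\frac{\rho(p,p)}{\rho(x,p)}\cdot2\max\{\rho(x,p),Kr\}\leq2Kr.\qedhere
\]
\end{proof}

A set $N\subseteq\Lambda$ of diameter $r>0$ lies in $B(z,r)$ for any $z\in N$. Hence \eqref{eq:lower} and \eqref{eq:upper} prove property (ii), with $f=\gamma|_N$, $b=K$ and $r_0=1$.

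\subsection{The Hausdorff measure is positive}

Here we use \eqref{eq:lower} with $x=y$ an orbit point.

\begin{lemnr}\label{lem:positive}
$H^s(\Lambda)\geq a^s$.
\end{lemnr}

\begin{proof}
Suppose not. Enlarging the members of a fine cover to open balls and using compactness, we can cover $\Lambda$ by finitely many open sets
$$U_i=\{x\in\Omega\mid\rho(x,z_i)<r_i\},\qquad z_i\in\Lambda,\quad 0<r_i\leq a,$$
with $\sum_i r_i^s<a^s$. Then $\theta:=\sum_i(r_i/a)^t<1$ for some $t\in(0,s)$. The set $F:=\Omega\setminus\bigcup_iU_i$ is a compact subset of the orbit, so it is finite.

For $\epsilon>0$, consider the finite set $O:=\{p\in\Gamma w\mid\rho(p,p)\geq\epsilon\}$ and the partial sum $S:=\sum_{p\in O}\rho(p,p)^t$. By \eqref{eq:lower}, some $\gamma_i\in\Gamma$ satisfies $\rho(\gamma_ip,\gamma_ip)\geq(a/r_i)\rho(p,p)$ for all $p\in U_i$. As $a/r_i\geq1$, it maps $O\cap U_i$ injectively into $O$. So the points of $O\cap U_i$ contribute at most $(r_i/a)^tS$ to $S$, and therefore
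$$S\leq\#F+\theta S.$$
This bounds $S$ independently of $\epsilon$. The Poincar\'e series thus converges at $t<s$, a contradiction.
\end{proof}

\subsection{The Hausdorff measure is finite}

Call a finite Borel measure $\mu$ on $\Omega$ \emph{$t$-scaling} if, for all $\gamma\in\Gamma$, $\lambda>0$ and Borel sets $E\subseteq\Omega$,
$$\rho(\gamma x,\gamma y)\geq\lambda\rho(x,y)\ \text{ for all }x,y\in E\quad\Longrightarrow\quad\mu(\gamma E)\geq\lambda^t\mu(E).$$
For $t>s$, the Poincar\'e series defines a finite nonzero measure
$$\mu_t(E):=\sum_{p\in E\cap\Gamma w}\rho(p,p)^t,$$
and taking $x=y$ shows that $\mu_t$ is $t$-scaling. Set $M:=2^{1+1/s}K/a$.

\begin{lemnr}\label{lem:balls}
Let $\mu$ be $t$-scaling with $t\geq s$, and let $0<r\leq1$. Then
\begin{align}
\mu(B(z,r))&\leq(r/a)^t\,\mu(\Omega) &&\text{for all }z\in\Omega,\label{eq:ballup}\\
\mu(B(z,Mr))&\geq\tfrac12(r/K)^t\,\mu(\Omega) &&\text{for all }z\in\Lambda.\label{eq:balllow}
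\end{align}
\end{lemnr}

\begin{proof}
We may assume that $B(z,r)$ is nonempty, which is automatic when $z\in\Lambda$. Take $\gamma$ from Proposition \ref{prop:expand}. By \eqref{eq:lower} we have $\mu(\Omega)\geq(a/r)^t\mu(B(z,r))$, which is \eqref{eq:ballup}.

Now let $E=B(z,Mr)$. By \eqref{eq:far}, the set $\Omega\setminus\gamma E$ lies in $B(\gamma w,2K/M)$. As $2K/M=2^{-1/s}a$, inequality \eqref{eq:ballup} bounds the measure of this ball by $2^{-t/s}\mu(\Omega)$. Hence $\mu(\gamma E)\geq\frac12\mu(\Omega)$. By \eqref{eq:upper}, the element $\gamma^{-1}$ multiplies $\rho$ by at least $r/K$ everywhere, so $\mu(E)\geq(r/K)^t\mu(\gamma E)$. This gives \eqref{eq:balllow}.
\end{proof}

\begin{lemnr}\label{lem:finite}
$H^s(\Lambda)\leq2(4MK)^s$.
\end{lemnr}

\begin{proof}
Given $0<r\leq1$, let $z_1,\dots,z_n$ be a maximal family of points of $\Lambda$ with pairwise distances greater than $2Mr$. The sets $B(z_i,Mr)$ are disjoint by \eqref{eq:hyp}. Applying \eqref{eq:balllow} to $\mu_t$ gives $n\leq2(K/r)^t$ for every $t>s$, and hence for $t=s$. By maximality, $\Lambda$ is covered by $n$ subsets of diameter at most $4Mr$, and $n(4Mr)^s\leq2(4MK)^s$. Let $r\to0$.
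\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:regular}}

By Lemmas \ref{lem:positive} and \ref{lem:finite}, the measure $\mu(E):=H^s(E\cap\Lambda)$ is nonzero and finite, so $\Lambda$ has Hausdorff dimension $s$. This measure is $s$-scaling, because a $\lambda^{-1}$-Lipschitz map multiplies $H^s$ by at most $\lambda^{-s}$. Theorem \ref{thm:regular} now follows from \eqref{eq:ballup}, and from \eqref{eq:balllow} with $r/M$ in place of $r$.

A nonempty open set $U\subseteq\Lambda$ contains a ball, and lies in a closed ball of radius $\diam U\leq1$. Hence $0<H^s(U)\leq C(\diam U)^s$. As $s>0$, this is property (iiia). Properties (i) and (ii) were established above, so Theorem \ref{thm:main} is proved. \qed

\section{Concluding remarks}\label{sec:conclusion}

We used that $\Gamma$ is a surface group only to identify $\Lambda$ with a circle and to know that $0<s<\infty$. The proofs of (ii), (iiia) and Theorem \ref{thm:regular} therefore apply unchanged to every non-elementary convex cocompact group of isometries of a proper CAT(-1) space.

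The constants are explicit. Those in (ii) depend only on the quasi-convexity constant $\log K$ of the orbit. Those in Theorem \ref{thm:regular} depend only on $K$ and $s$: the three lemmas of Section \ref{sec:main} show that a closed ball $B$ of radius $r\leq1$ in $\Lambda$ satisfies
$$\frac12\Big(\frac{a}{MK}\Big)^s r^s\leq H^s(B)\leq2\Big(\frac{4MK}{a}\Big)^s r^s.$$

\end{document}
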